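# Thermally Induced Fluctuations Through the Onset of Convection: The Exact Weak-Noise Law for the Swift-Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

We determine the intensity of noise-induced fluctuations on both sides of the onset of convection for the two-dimensional stochastic Swift-Hohenberg equation with a non-Boussinesq term. For weak noise, and uniformly in the size of a large cell, we prove that the $1/\sqrt{-\epsilon}$ law crosses over to an explicit algebraic function which is finite at $\epsilon=0$ and jumps at a shifted threshold. Below the jump the field becomes Gaussian and isotropic, with a Lorentzian structure factor and a finite lifetime. Above it, rolls or hexagons prevail over all other local patterns. Thus the Hartree theory of Brazovskii, whose validity in two dimensions has been disputed, is asymptotically exact.

PACS numbers: 47.20.-k, 05.40.-a, 47.54.-r

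A fluid layer heated from below is never quite at rest. Thermal noise excites weak rolls even when the temperature difference $\Delta T$ is less than the critical value $\Delta T_c$ for Rayleigh-Bénard convection (RBC). For small negative $\epsilon\equiv\Delta T/\Delta T_c-1$, linearized stochastic hydrodynamics$^{1}$ gives the temperature variance

$$\delta\theta^2=A/\sqrt{-\epsilon}. \tag{1}$$

Wu, Ahlers, and Cannell$^{2}$ (WAC) confirmed the exponent and, in the Boussinesq limit, the amplitude. They also found the structure factor to be an isotropic ring. Equation (1) must fail closer to onset, where rolls of all orientations interact.

In this Letter, we prove the law that replaces Eq. (1) for the Swift-Hohenberg equation,$^{3,4}$ the standard model of this interaction. We obtain the intensity and the structure of the field below and above the transition, and the time correlations below it. No closure, expansion in diagrams, or assumption about the pattern is used. The results are theoretical and concern this model, not the full hydrodynamic equations.

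The closest previous work is the Hartree theory of Brazovskii,$^{5}$ which Swift and Hohenberg$^{3}$ applied to RBC and which was later extended to cubic terms in the free energy.$^{6}$ It predicts a first-order transition, and Oh and Ahlers$^{7}$ reported one in near-critical SF$_6$. Our limiting free energy is the one this approximation suggests, and its Boussinesq threshold was computed numerically by Hohenberg and Swift.$^{8}$ However, the approximation was supported by estimates of individual diagrams, and it presumes a periodic mean field, which rolls do not have in an infinite noisy layer.$^{9}$ Levin$^{10}$ concluded that it cannot be used in two dimensions, and Barci *et al.*$^{11}$ found a continuous transition to a nematic state at the next order. The rigorous reductions known to us treat one-dimensional or anisotropic equations,$^{12}$ which have no critical ring. What is new here is the proof that no state, periodic or not, has a lower free energy in the limit, and the resulting description of the true stationary state.

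We consider

$$\tau_o\partial_t\psi=\Big[\epsilon-\frac{\xi_o^2}{4q_o^2}(\nabla^2+q_o^2)^2\Big]\psi+g_2\psi^2-g_3\psi^3+\text{noise} \tag{2}$$

in a periodic square, with $g_3>0$ and, without loss of generality, $g_2\ge0$. The noise is Gaussian and white, with covariance $(F\xi_o\tau_o/q_o)\,\delta(\mathbf x-\mathbf x')\delta(t-t')$. We write $\langle\cdot\rangle$ for the spatial average, $\mathbb E$ for the ensemble average, and $\|g\|_p=(\mathbb E\langle|g|^p\rangle)^{1/p}$. In the normalization of WAC, $\delta\theta^2=\tilde c^2\,\mathbb E\langle\psi^2\rangle$, and the linear theory gives Eq. (1) with $A=\tilde c^2F/4$. We define

$$\epsilon_*=\Big(\frac{3g_3F}{4}\Big)^{2/3},\qquad \lambda=\frac{\epsilon}{\epsilon_*},\qquad b=\frac{g_2}{\sqrt{3g_3\epsilon_*}},\qquad \Gamma=\frac{\sqrt{\epsilon_*}}{\xi_oq_o}. \tag{3}$$

With length scaled by $1/q_o$, time $\tau=\epsilon_*t/\tau_o$, and $\phi=(3g_3/\epsilon_*)^{1/2}\psi$, Eq. (2) becomes

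$$\partial_\tau\phi=-\omega\phi-V'(\phi)+\text{noise},\qquad V(\phi)=-\frac\lambda2\phi^2-\frac b3\phi^3+\frac{\phi^4}{12}. \tag{4}$$

Here $\omega$ multiplies the Fourier coefficient $\hat\phi(\mathbf k)$ by $p^2$, where $p=(k^2-1)/2\Gamma$. The noise has strength $2\Theta$ with $\Theta=2/\Gamma$, and the cell has side $L$.

Let $\gamma_r$ be the centered Gaussian measure with $\mathbb E|\hat\phi(\mathbf k)|^2=S_r(\mathbf k)\equiv\Theta/[L^2(p^2+r)]$. Equation (4) is a gradient system. Its stationary measure$^{13}$ $\mu$ has a density with respect to $\gamma_1$ proportional to the integrand in the free energy

$$f=1-\frac{\Theta}{L^2}\ln\int\exp\Big[-\frac{L^2}{\Theta}\big\langle V(\phi)-\tfrac12\phi^2\big\rangle\Big]d\gamma_1 . \tag{5}$$

Let $f_0$ be the minimum over $s>0$ and $m\ge0$ of

$$\Phi(s,m)=\frac1{2s}-\frac\lambda2(s+m)+\frac14(s+m)^2-W(m), \tag{6a}$$

$$W(m)=\max\Big\{\frac{m^2}{8},\ \frac{m^2}{24}+4b\Big(\frac m6\Big)^{3/2}\Big\}. \tag{6b}$$

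At a minimizer we put $n=s+m$ and $r=1/s^2$. We take the limit $\zeta\equiv\Gamma+1/(\Gamma L)\to0$ at fixed $\lambda$ and $b$. Thus the noise is weak and the cell is much larger than the correlation length $1/\Gamma$. One may let $L\to\infty$ first. We shall prove three statements.

(i) There is an absolute constant $\beta>0$ such that $|f-f_0|\le C\zeta^\beta$, uniformly for bounded $\lambda$ and $b$. For each $b$ the minimizer is unique except at finitely many $\lambda$. Where it is unique,

$$\delta\theta^2=\frac{A}{\sqrt{\epsilon_*}}\,[\,n+o(1)\,]. \tag{7}$$

There is a finite threshold $\lambda_c(b)$ at which $n$ jumps upward, and above which $m>0$. Below it $m=0$, and for every $b$ the intensity $n$ is the positive root of

$$n-n^{-2}=\lambda . \tag{8}$$

(ii) Where the minimizer is unique, $\phi$ can be realized together with two mutually independent fields $Z$ and $X$, with $X$ distributed as $\gamma_r$, so that

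$$\|\phi-Z-X\|_2\to0,\qquad \mathbb E\langle Z^2\rangle\to m,\qquad \mathbb E\langle Z\omega Z\rangle\to0. \tag{9}$$

For $m>0$, resolve $Z$ into the angular sectors of vanishing width constructed below. At a random point, its amplitudes approach in probability those of hexagons if $m<32b^2/3$, and those of one set of rolls if $m>32b^2/3$.

(iii) For $\lambda<\lambda_c$ and fixed $\tau\ge0$, the stationary solution satisfies

$$\sum_{\mathbf k}\Big|\mathbb E\big[\hat\phi(\mathbf k,\tau)\hat\phi(\mathbf k,0)^*\big]-S_r(\mathbf k)\,e^{-(p^2+r)\tau}\Big|\to0 . \tag{10}$$

We begin with the variational form of $f$. Throughout, $C$ denotes constants independent of $\Gamma$ and $L$. In terms of $p$ and the polar angle $\vartheta$, one has $\Theta\,d^2k/(2\pi)^2=dp\,d\vartheta/2\pi^2$. Between neighboring wave vectors $p$ changes by at most $C\zeta(1+|p|)$. Replacing sums by integrals therefore gives

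$$\sum_{\mathbf k}S_r=\frac1{\sqrt r}+O(\zeta),\qquad \frac{\Theta}{2L^2}\sum_{\mathbf k}\ln\frac{p^2+r}{p^2+1}=\sqrt r-1+O(\zeta). \tag{11}$$

The constants are bounded by powers of $r+1/r$. For a probability measure $\nu$ we define the relative entropy $K_r(\nu)=(\Theta/L^2)\int\ln(d\nu/d\gamma_r)\,d\nu\ge0$, and set $J(\nu)=1+K_1(\nu)-\frac12\mathbb E_\nu\langle\phi^2\rangle$. The Gibbs variational principle states that

$$f=\min_\nu\,[J(\nu)+\mathbb E_\nu\langle V\rangle], \tag{12}$$

with the minimum attained at $\mu$. By Eq. (11), for any fixed $r>0$,

$$J(\nu)=K_r(\nu)+\sqrt r-\tfrac r2\,\mathbb E_\nu\langle\phi^2\rangle+O(\zeta). \tag{13}$$

The function $W$ arises from a bound on patterns. Let $\mathbf z=(z_j)$ be complex amplitudes for $6M$ equally spaced directions, with $j$ taken modulo $6M$ and $z_{j+3M}=z_j^*$. We write $|\mathbf z|^2=\sum|z_j|^2$, $|\mathbf z|_4^4=\sum|z_j|^4$, and

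$$Q(\mathbf z)=\frac14|\mathbf z|_4^4+\frac{2b}{3}\sum_jz_jz_{j+2M}z_{j+4M}. \tag{14}$$

The directions form $M$ stars, each with six directions $60^\circ$ apart. Consider one star, with squared moduli $x_1,x_2,x_3$. Put $\sigma=x_1+x_2+x_3$ and $v=x_1x_2+x_2x_3+x_3x_1$. Newton's inequality $3\sigma x_1x_2x_3\le v^2$ bounds its contribution to $Q$ by $\sigma^2/2-v+4bv/\sqrt{3\sigma}$. This is linear in $v\in[0,\sigma^2/3]$, and its end values are the two entries of $W(2\sigma)$. Equality with $W(2\sigma)$ requires rolls (one nonzero $x_i$) or hexagons (equal $x_i$ and a positive triple product). Hexagons give the larger value when $2\sigma<32b^2/3$. Since $W(m)/m$ is strictly increasing, summing over stars of intensities $m_i$ yields

$$Q(\mathbf z)\le\sum_iW(m_i)\le|\mathbf z|^2\,\frac{W(\max m_i)}{\max m_i}\le W(|\mathbf z|^2). \tag{15}$$

For an upper bound on $f$, take a minimizer $(s,m)$ and let $\nu$ be $\gamma_r$ shifted by the better of these two patterns, of intensity $m$. Its wave vectors can be chosen within $C/L$ of the unit circle, with zero sum in the case of hexagons. Then Eq. (13) gives $J(\nu)=1/(2s)+O(\zeta)$. The Gaussian moments of $V$ give the other terms of Eq. (6a). Hence $f\le f_0+C\zeta$.

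Since $V-\phi^2/2\ge\phi^4/24-C$, it follows that $K_1(\mu)\le C$ and $\|\phi\|_4\le C$. Talagrand's inequality$^{14}$ says, in our units, that any $\nu$ can be coupled to $\gamma_r$ so that the difference $D$ of the two fields obeys $\mathbb E\langle D(\omega+r)D\rangle\le2K_r(\nu)$. Thus the stationary field can be written as

$$\phi=G+D,\qquad \mathbb E\langle D(\omega+1)D\rangle\le C, \tag{16}$$

where $G$ has law $\gamma_1$ but need not be independent of $D$.

The lower bound takes three steps. We express the energy through sector amplitudes, separate a pattern from the fluctuations, and bound the entropy of what remains. Let $B$ be a large integer, and put $M=B^{12}$, $\alpha=2\pi/(6M^7)$, and $w=\alpha^4$. We call a quantity negligible if it is at most $CB^{c_1}\zeta^{c_2}$, with absolute constants $c_1,c_2>0$. Only finitely many such bounds occur. We take $B=\lfloor\zeta^{-\beta}\rfloor$, with $\beta$ so small that all of them are $O(B^{-12})$.

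For the first step, divide the $\mathbf k$ plane into $6M^7$ wedges of angle $\alpha$, with Fourier projections $\Pi_i$. By the theorem of M. Riesz,$^{15}$ projections onto half planes are bounded on $L^4$ and $L^8$ by absolute constants. Hence so are the $\Pi_i$. The map $\phi\mapsto(\Pi_i\phi)$ therefore has norm at most 1 from $L^2$ to $L^2(\ell^2)$, and at most $CM^{7/8}$ from $L^8$ to $L^8(\ell^8)$. Riesz-Thorin interpolation gives $\sum_i\|\Pi_i\phi\|_4^4\le CM^{7/3}$.

Some residue class of $i$ modulo $M^6$ contributes at most $CM^{-11/3}$ to this sum. We call its $6M$ equally spaced wedges the gaps. By Hölder's inequality, the part of $\phi$ in the gaps satisfies $\|\phi_{\rm gap}\|_4^4\le(6M)^3CM^{-11/3}\le CB^{-8}$.

Between the gaps lie $6M$ sectors. Take a band which contains $|k-1|\le w/2$ and is contained in $|k-1|\le w$, bounded by two similar concentric regular polygons with an even number $O(1/w)$ of sides. Let $\mathcal S_j$ be its intersection with sector $j$, and $\phi_j(\mathbf x)$ the corresponding part of $\phi$. Each $\mathcal S_j$ is a union of $O(1/w)$ convex quadrilaterals, so $\|\phi_j\|_4\le C/w$. We set

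$$\boldsymbol\phi=(\phi_j),\qquad \rho=|\boldsymbol\phi|^2,\qquad \phi_{\rm in}=\sum_j\phi_j,\qquad \phi=\phi_{\rm in}+\phi_{\rm gap}+G_{\rm out}+D_{\rm out},$$

where "out" denotes all remaining modes. For those modes $p^2\ge w^2(1+k^2)^2/(C\Gamma^2)$. Thus $\|G_{\rm out}\|_4$ is negligible, and Eq. (16) gives $\mathbb E\langle D_{\rm out}^2+|\nabla D_{\rm out}|^2\rangle\le C\Gamma^2/w^2$.

Rare regions could still make $D_{\rm out}^4$ large, and we remove them with a smooth weight. Fix an even Schwartz function $\eta_1\ge0$ of unit integral whose transform vanishes for $k>1$, and let $\eta(\mathbf x)=w^2\eta_1(w\mathbf x)$. On each unit square, Sobolev's inequality reads $(\int g^4)^{1/2}\le C\int(g^2+|\nabla g|^2)$. The suprema of $\sqrt\eta$ over the unit squares sum to at most $C/w$. Subadditivity of the square root then gives $\mathbb E\langle(\eta*D_{\rm out}^4)^{1/2}\rangle\le C\Gamma^2/w^3$.

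Let $\kappa$ be the convolution of $\eta$ with the indicator of the set where $\eta*D_{\rm out}^4\le\Gamma^2$. Then $0\le\kappa\le1$, the spectrum of $\kappa$ lies in $k\le w$, and $\langle\kappa D_{\rm out}^4\rangle\le\Gamma^2$. With Markov's inequality we obtain

$$\mathbb E\langle1-\kappa\rangle\le C\Gamma/w^3,\qquad \mathbb E\langle\kappa(\phi-\phi_{\rm in})^4\rangle\le CB^{-4}. \tag{17}$$

A product of at most four modes of $\phi_{\rm in}$ survives averaging against $\kappa$ only if their directions, viewed as unit complex numbers $e_i$, satisfy $|\sum e_i|\le5w$. Two such directions are opposite, and three are $120^\circ$ apart, to within $Cw$. For four directions we use the identity

$$(e_1+e_2)(e_1+e_3)(e_1+e_4)=e_1^2\sum e_i+e_1e_2e_3e_4\sum e_i^* .$$

It shows that they form two opposite pairs to within $Cw^{1/3}$, a property of the circle familiar in Fourier analysis.$^{16}$ These tolerances are smaller than the gap angle $\alpha$, so the selection rules hold exactly for the sector indices. Under the average with $\kappa$ we may therefore replace $\phi_{\rm in}^2$ by $\rho$, $\phi_{\rm in}^3$ by $2\sum\phi_j\phi_{j+2M}\phi_{j+4M}$, and $\phi_{\rm in}^4$ by $3\rho^2-3|\boldsymbol\phi|_4^4\ge\frac32\rho^2$. Using $V\ge-C$, Eq. (17), and Hölder's inequality, we find $\mathbb E\langle\kappa\rho^2\rangle\le C$ and

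$$\mathbb E\langle V(\phi)\rangle\ge\mathbb E\Big\langle\kappa\Big[-\frac\lambda2\rho+\frac{\rho^2}4-Q(\boldsymbol\phi)\Big]\Big\rangle-\frac CB. \tag{18}$$

In the second step we must define a pattern without relying on a broken symmetry. We condition on a very noisy observation, an idea taken from Eldan and from El Alaoui and Montanari.$^{17}$ Here the observed quantity is $D$ rather than $\phi$. Let $Y=D_{\rm in}+\sqrt B\,G'_{\rm in}$, where $G'$ is an independent copy of $G$. Write $\mathbb E_Y$ for the mean given $Y$, and define

$$\mathbf Z=\mathbb E_Y\boldsymbol\phi,\qquad \boldsymbol\chi=\boldsymbol\phi-\mathbf Z,\qquad Z=\sum Z_j,\qquad \chi=\sum\chi_j .$$

The local intensities are $\tilde m(\mathbf x)=|\mathbf Z|^2$, $\tilde s(\mathbf x)=\mathbb E_Y|\boldsymbol\chi|^2$, and $\tilde n=\tilde m+\tilde s=\mathbb E_Y\rho$. Let $\nu_Y$ be the law of $\chi$ given $Y$. For this law, $K_r$ and $J$ refer to the modes in the $\mathcal S_j$ only, and Eq. (13) holds with error $O(1/B)$.

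The conditioning costs little entropy. The mutual information of $\phi_{\rm in}$ and $Y$ is at most that of $D_{\rm in}$ and $Y$. The latter is at most the mean relative entropy of the shifted noise with respect to the unshifted noise, which is

$$\frac{L^2}{2\Theta B}\,\mathbb E\langle D_{\rm in}(\omega+1)D_{\rm in}\rangle\le\frac{CL^2}{\Theta B}.$$

Discarding modes can only lower $K_1$. Conditioning raises its mean by $\Theta/L^2$ times the mutual information. Subtracting the conditional mean lowers it by $\frac12\langle Z(\omega+1)Z\rangle$. Since also $\|\phi-\phi_{\rm in}\|_2\le C/B$,

$$J(\mu)\ge\mathbb E J(\nu_Y)+\tfrac12\mathbb E\langle Z\omega Z\rangle-C/B. \tag{19}$$

Nevertheless the conditioning captures every large amplitude. The difference $\phi_j-Y_j=G_j-\sqrt B\,G'_j$ is a centered Gaussian variable of variance at most $CB/M$, and $\chi_j$ is this variable minus its conditional mean. Hence

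$$\mathbb E\langle|\boldsymbol\chi|_4^4\rangle\le16\sum_j\|\phi_j-Y_j\|_4^4\le CB^2/M=CB^{-10}. \tag{20}$$

Let $\Omega$ be the set where $\tilde n\le B$. Its complement has mean area fraction at most $C/B$. By Eq. (15) the bracket in Eq. (18) is bounded below, so the complement may be dropped at a cost $C/B$. Hölder's inequality gives

$$|Q(\boldsymbol\phi)-Q(\mathbf Z)|\le C|\boldsymbol\chi|_4\Big[(|\mathbf Z|+|\boldsymbol\chi|_4)^3+(|\mathbf Z|+|\boldsymbol\chi|_4)(|\mathbf Z|+|\boldsymbol\phi|)\Big].$$

On $\Omega$ the conditional mean of this is at most $CB^{3/2}(d+d^4)$, where $d^4=\mathbb E_Y|\boldsymbol\chi|_4^4$. By Eq. (20), replacing $Q(\boldsymbol\phi)$ by $Q(\mathbf Z)$ also costs at most $C/B$.

Next we use $\rho^2\ge2\tilde n\rho-\tilde n^2$. The resulting bracket is bounded in modulus by $CB^2(1+\rho)$ on $\Omega$, and $\|\rho\|_2\le CM/w^2$. By the Schwarz inequality and Eq. (17), replacing $\kappa$ by 1 now has a negligible effect. Taking the mean given $Y$, we obtain

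$$\mathbb E\langle V(\phi)\rangle\ge\mathbb E\Big\langle1_\Omega\Big[-\frac\lambda2\tilde n+\frac{\tilde n^2}4-Q(\mathbf Z)\Big]\Big\rangle-\frac CB. \tag{21}$$

The third step bounds $J(\nu_Y)$ in terms of $\tilde s(\mathbf x)$, however rapidly this varies. Let $u(\mathbf x)$ take values in $[(2B)^{-2},B^2]$, and let $h_j$ be the matrix of $\omega+u$ restricted to the modes in $\mathcal S_j$. We use the Golden-Thompson inequality,$^{18}$ ${\rm Tr}\,e^{-H_1-H_2}\le{\rm Tr}\,e^{-H_1}e^{-H_2}$, for $\omega+u$ with a large constant added to $\omega$ outside $\mathcal S_j$. Restriction to $\mathcal S_j$ can only raise eigenvalues. Letting the constant tend to infinity gives ${\rm Tr}\,e^{-yh_j}\le\sum_{\mathcal S_j}\langle e^{-y(p^2+u)}\rangle$ for all $y>0$. The formula $\ln x=\int_0^\infty(e^{-y}-e^{-yx})\,dy/y$ then yields

$$\ln\det h_j\ge\sum_{\mathbf k\in\mathcal S_j}\langle\ln(p^2+u)\rangle. \tag{22}$$

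The Gibbs principle for the quadratic form $\frac12\langle(u-1)|\boldsymbol\chi|^2\rangle$ now gives

$$K_1(\nu_Y)+\tfrac12\langle(u-1)\tilde s\rangle\ \ge\ \frac{\Theta}{2L^2}\sum_j\Big[\ln\det h_j-\sum_{\mathcal S_j}\ln(p^2+1)\Big]\ \ge\ \langle\sqrt u\rangle-1-\frac CB .$$

The last sum was evaluated as in Eq. (11). The gaps remove a fraction $M^{-6}$ of the integral, and the effects of the sector edges and of the omitted tails are negligible. We choose $u=1/s'^2$ on $\Omega$, where $s'=\tilde s+1/B$, and $u=B^{-2}$ elsewhere. Since $\mathbb E\langle\tilde s\rangle\le C$,

$$\mathbb EJ(\nu_Y)\ge\mathbb E\langle\sqrt u-\tfrac12u\tilde s\rangle-\frac CB\ge\mathbb E\Big\langle\frac{1_\Omega}{2s'}\Big\rangle-\frac CB. \tag{23}$$

We add Eqs. (19), (21), and (23), and replace $\tilde n$ by $s'+\tilde m$ at a further cost $C/B$. The result is

$$f\ge f_0+\mathbb E\big\langle1_\Omega[\Phi(s',\tilde m)-f_0]\big\rangle+\mathbb E\big\langle1_\Omega[W(\tilde m)-Q(\mathbf Z)]\big\rangle+\tfrac12\mathbb E\langle Z\omega Z\rangle-\frac CB. \tag{24}$$

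The three averages are nonnegative. With the upper bound, this proves $|f-f_0|\le C\zeta^\beta$.

To obtain the intensity, note that $f$ is concave in $\lambda$, with slope $-\frac12\mathbb E\langle\phi^2\rangle$. Where the minimizer is unique, $f_0$ is differentiable with slope $-n/2$. The slopes of the concave functions $f$ converge there, which is Eq. (7). Conversely, every minimizer satisfies

$$n-\lambda=s^{-2},\qquad\text{and}\qquad s^{-2}=2W'(m)\quad\text{if } m>0, \tag{25}$$

where $W'$ refers to a maximal entry of Eq. (6b). Thus the slope of $f_0$, where it exists, determines $n$ and $s$. Being semialgebraic, $f_0$ is differentiable at all but finitely many $\lambda$.

Let $f_d$ be the minimum of $\Phi$ on $m=0$. It is attained at the root $n_d$ of Eq. (8). By Eq. (25), a minimizer with $m>0$ has $n-n^{-2}>\lambda$, and so $n>n_d$. Hence $f_d-f_0$ is nondecreasing in $\lambda$, and it is positive beyond any $\lambda$ at which such a minimizer exists.

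Let $\lambda_c$ be the infimum of these $\lambda$. It is bounded below because $\lambda=s+m-2W'(m)\ge m/2-C\sqrt m$. It is bounded above because rolls give $\Phi\simeq-\lambda^2/2$ at large $\lambda$, whereas $f_d\simeq-\lambda^2/4$. As $\lambda$ decreases to $\lambda_c$, $s$ stays bounded, so Eq. (25) keeps $m$ away from zero. The limit is a minimizer with $n>n_d$. This establishes the jump and completes (i).

For (ii) we use the fact that the two bounds meet. Each of the three averages in Eq. (24) is at most $C/B$, and so is the difference between the two ends of Eq. (23). In particular $\mathbb E\langle Z\omega Z\rangle\to0$. At a random point, $(s',\tilde m)\to(s,m)$ and $W(\tilde m)-Q(\mathbf Z)\to0$ in probability. For $m>0$, Eq. (15) forces all but a vanishing part of the intensity into one star. Compactness and the equality cases found above then identify the pattern.

Outside a compact set, $\Phi-f_0$ exceeds a positive multiple of $1/s'+s'+\tilde m$. These three quantities, restricted to $\Omega$, therefore converge in the mean as well. The complement contributes

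$$\mathbb E\langle1_{\Omega^c}\tilde n\rangle=\mathbb E\langle1_{\Omega^c}\rho\rangle\le\big(\mathbb E\langle1_{\Omega^c}\rangle\,\mathbb E\langle\kappa\rho^2\rangle\big)^{1/2}+\mathbb E\langle(1-\kappa)\rho\rangle\to0 .$$

Thus $\mathbb E\langle Z^2\rangle\to m$, $\mathbb E\langle\chi^2\rangle\to s$, and $\mathbb EJ(\nu_Y)\to1/(2s)$. Equation (13) with $r=1/s^2$ gives $\mathbb EK_r(\nu_Y)\to0$. For each $Y$, Talagrand's inequality couples $\chi$ to a Gaussian field $X_{\rm in}$ with $\mathbb E_Y\langle(\chi-X_{\rm in})^2\rangle\le2K_r(\nu_Y)/r$. The conditional law of $X_{\rm in}$ does not depend on $Y$, so $X_{\rm in}$ is independent of $Z$. We supply the other modes of $X$ independently. Their total variance tends to zero, and (ii) follows.

For (iii) we have $m=0$ and $r=s-\lambda$. We first strengthen the convergence in Eq. (9). Equations (12) and (13), with $K_r\ge0$, give $\limsup\mathbb E\langle V\rangle\le-\lambda s/2+s^2/4$. Since $\|\phi-X\|_2\to0$ with bounded fourth moments, $\mathbb E\langle\phi^3\rangle\to0$. Therefore $\limsup\mathbb E\langle\phi^4\rangle\le3s^2$. Averaging the elementary inequality $\frac13(\phi-X)^4\le\phi^4-X^4-4X^3(\phi-X)$ now shows that $\|\phi-X\|_4\to0$.

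Write the drift in Eq. (4) as $-(\omega+r)\phi+N(\phi)$, with $N(\phi)=b\phi^2-(\phi^3-3s\phi)/3$. Let $H$ be any Fourier multiplier with $|H|\le1$ that preserves real fields. Couple $X$ to $\phi(0)$ independently of the later noise. Duhamel's formula gives, uniformly in $H$,

$$\mathbb E\langle\phi(\tau)H\phi(0)\rangle=\sum_{\mathbf k}HS_re^{-(p^2+r)\tau}+\int_0^\tau\mathbb E\langle U\,N(\phi(\tau'))\rangle\,d\tau'+o(1), \tag{26}$$

where $U=e^{-(\omega+r)(\tau-\tau')}HX$ is Gaussian and $\|U\|_4\le C$. By stationarity, $\phi(\tau')$ can be coupled to its own Gaussian field $X'$ with $\|N(\phi(\tau'))-N(X')\|_{4/3}\to0$. Up to $o(1)$, the integrand is then at most $\sum_{\mathbf k}(S_rS_N)^{1/2}$ in modulus, where $S_N$ is the spectrum of $N(X')$.

By Wick's theorem, $S_N$ consists of a bounded term at $\mathbf k=0$, the convolutions $2b^2S_r*S_r+\frac23S_r*S_r*S_r$, and a remainder of vanishing weight. The spectrum $S_r$ tends weakly to a uniform measure on the unit circle. The twofold and threefold convolutions of that measure have densities, and so give no weight to the circle. We split the sum into a thin annulus about $k=1$ and its complement, and apply the Schwarz inequality to each part. Letting $\zeta$ and then the width tend to zero shows that the sum vanishes in the limit. Taking the supremum over $H$ proves Eq. (10).

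In the Boussinesq case $b=0$ the threshold can be found in closed form. By Eq. (25), rolls have $m=2/s^2$, $\lambda=s+s^{-2}$, and $\Phi=-s^2/4-1/(2s^4)$, whereas $f_d=1/n_d-n_d^2/4$. Put $y=n_d/s>1$. Equality of the two values of $\lambda$ gives $s^3=(y^2+1)/[y^2(y-1)]$. Equality of the free energies then reduces to $y^4-2y^3-2y+1=0$. Hence

$$y+y^{-1}=1+\sqrt3,\qquad \lambda_c(0)=s+s^{-2}=2.0308\ldots, \tag{27}$$

in agreement with the Hartree value 2.03 of Ref. 8.

The same threshold holds for all $b\le0.2$. Indeed, a hexagonal minimizer has $m\le32b^2/3$, and hence $r\le40b^2/9$ by Eq. (25). This requires $\lambda\ge r^{-1/2}-r>2.19$. Thus, for a weakly non-Boussinesq system, noise makes rolls rather than hexagons appear first.

In Table 1 we compare the exact limit with Eq. (1). The variance at $\epsilon=0$ is $A/\sqrt{\epsilon_*}$. It grows by a further factor of 2.23 up to the threshold, and then jumps by 38%. Below the threshold the lifetime $\tau_o/(r\epsilon_*)$ never exceeds $5\tau_o/\epsilon_*$.

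Table 1. Scaled variance $n$, pattern intensity $m$, and squared ring half-width $r$ for $b=0$.

| $\epsilon/\epsilon_*$ | $n$ from Eq. (1) | $n$ | $m$ | $r$ |
|---|---|---|---|---|
| $-10$ | 0.316 | 0.311 | 0 | 10.31 |
| $-1$ | 1 | 0.755 | 0 | 1.755 |
| 0 | $\infty$ | 1 | 0 | 1 |
| just below $\lambda_c$ | undefined | 2.232 | 0 | 0.201 |
| just above $\lambda_c$ | undefined | 3.090 | 2.118 | 1.059 |

For large negative $\lambda$, Eq. (8) reproduces Eq. (1) with the correction factor $1-\frac12(\epsilon_*/|\epsilon|)^{3/2}+\cdots$. For $F=2.3\times10^{-7}$, as in the work of WAC, and a nominal $g_3=1$, one has $\epsilon_*\simeq3\times10^{-5}$. The correction at $\epsilon=-3\times10^{-4}$ is then about 1.5%, well inside their uncertainty.

Three limitations should be noted. First, our exponent $\beta$ is very small and gives no useful error bar at laboratory noise levels. Second, for large $b$ the threshold is negative, and an experiment may remain beyond it in a metastable conduction state, which $\mu$ does not describe. Third, the discontinuity is proved for the limit. At finite $\zeta$, concavity and (i) show that all but $O(\zeta^{\beta/2})$ of the jump occurs within $|\lambda-\lambda_c|\le\zeta^{\beta/2}$, however large the cell. They do not decide whether a true singularity lies in that interval.

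We conclude that the fluctuation-induced jump is a property of the two-dimensional Swift-Hohenberg equation itself in the weak-noise limit. It does not require long-range order, and Eq. (7) is the exact continuation of the $1/\sqrt{-\epsilon}$ law through the onset.
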